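\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Md}{\mathcal{M}_d}

\title[Looper's lower bound on the canonical height]{An elementary proof of Looper's lower bound on the canonical height for polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Looper bounded the canonical height of a wandering point of a polynomial from below in terms of the height of the polynomial in moduli space, with constants depending only on its degree, the degree of the number field, and the number of bad places. We give a short proof of this theorem. The local estimate comes from factoring the second iterate and applying the triangle inequality, in the same way at every place.
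\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a rational map of degree $d\ge2$ over a number field $K$, and let $h$ be the absolute logarithmic Weil height. The canonical height of Call and Silverman \cite{CallSilverman},
\[\hat h_\phi(\alpha)=\lim_{n\to\infty}d^{-n}h(\phi^n(\alpha)),\]
vanishes exactly at the points with finite forward orbit. Its least positive value on $\mP^1(K)$ is expected to grow with the arithmetic complexity of $\phi$. For elliptic curves the corresponding expectation is a conjecture of Lang \cite[p.~92]{Lang}, which Silverman \cite{Silverman81} proved for curves with a bounded number of primes of split multiplicative reduction.

To measure the complexity of $\phi$, embed the moduli space $\Md$ of degree $d$ rational maps in a projective space, and evaluate the resulting height $h_{\Md}$ at the conjugacy class $\langle\phi\rangle$. We fix such an embedding throughout. Silverman's dynamical version of Lang's conjecture \cite[Conjecture 4.98]{SilvermanADS} predicts the following.

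\begin{conj}\label{conj}
There is a $c>0$, depending only on $K$, $d$ and $h_{\Md}$, such that $\hat h_\phi(\alpha)\ge c\max\{1,h_{\Md}(\langle\phi\rangle)\}$ whenever $\phi\in K(z)$ has degree $d$ and $\alpha\in\mP^1(K)$ has infinite forward orbit.
\end{conj}

The purpose of this article is to give an elementary proof of Looper's theorem in this direction \cite[Theorem 1.2]{Looper}.

\begin{thm}[Looper]\label{thm:main}
Let $K$ be a number field, let $d\ge2$, and let $s\ge0$. There are constants $\kappa_1>0$ and $\kappa_2$, depending only on $d$, $s$, $[K:\Q]$ and $h_{\Md}$, with the following property. If $\phi\in K[z]$ has degree $d$ and at most $s$ places of bad reduction, and $\alpha\in K$ has infinite forward orbit under $\phi$, then
\[\hat h_\phi(\alpha)\ge\kappa_1h_{\Md}(\langle\phi\rangle)+\kappa_2.\]
\end{thm}

The case $\phi(z)=z^d+c$ is due to Ingram \cite{IngramLower}. Looper later derived Conjecture~\ref{conj} for polynomials from the $abcd$-conjecture \cite{LooperUBC}. Yap \cite{Yap} extended Theorem~\ref{thm:main} to rational maps, using Berkovich spaces and degenerations of sequences of maps along ultrafilters. Yap's bound has a better dependence on $s$ than Looper's or ours, but its constants are ineffective.

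Our global argument is that of Ingram and Looper, which was modeled on \cite{Silverman81}. At each bad place, points of small local height are confined to a bounded number of small disks. The pigeonhole principle gives two points of the orbit that share a disk at every bad place, and the product formula is applied to their difference. The difficulty is to produce the disks. For $z^d+c$, Ingram factors $\phi$, or $\phi^2$ when $d=2$, and uses the explicit spacing of the roots. For a general polynomial the roots may cluster or coincide. Looper therefore passes to the third iterate and estimates the moduli of annuli cut out by level sets of the escape rate, treating archimedean and non-archimedean places separately. The result is expressed through the escape rates of the critical points, which are then compared with the coefficients by means of \cite{IngramPCF}.

We show that factoring suffices in general, because the roots need not be separated from one another: one distant pair in each fiber is enough. Conjugate $\phi$ to a monic polynomial $f$ fixing $0$, and suppose that its largest root has large absolute value $R$. For each root $\zeta$ of $f$, the polynomial $f-\zeta$ has a root near $0$ and a root near the largest root of $f$. Hence at any point $z$, at least $d$ of the $d^2$ linear factors of
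\[f^2(z)=f(f(z))=\prod_{\zeta}(f(z)-\zeta)\]
have size $\gg R$. If $z$ has bounded orbit, the whole product is $\ll R$, so some other factor is $\ll R^{-1/d}$. Proposition~\ref{prop:near} turns this into an inequality valid for all $z$, escaping or not. It can be viewed as an explicit polynomial counterpart of the covering statement \cite[Theorem 1.3]{Yap}. Critical points, annuli and potential theory play no part, and we quote nothing beyond the basic properties of heights and of $\Md$ recalled in \S\ref{sec:background}.

\section{Background}\label{sec:background}

Let $L$ be a number field and $M_L$ its set of places, with $|\cdot|_v$ extending one of the standard absolute values on $\Q$. Write $\C_v$ for the completed algebraic closure of $L_v$, and put $r_v=[L_v:\Q_v]/[L:\Q]$. The weights $r_v$ of the places above any one place of $\Q$ add up to $1$, and the product formula reads $\sum_v r_v\log|x|_v=0$ for $x\in L^\times$. We write $\log^+t=\log\max\{1,t\}$.

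For $f(z)=a_dz^d+\dots+a_0\in L[z]$ of degree $d\ge2$, and $z\in\C_v$, set
\[\lambda_v(f)=\max_i\log^+|a_i|_v,\qquad h(f)=\sum_{v\in M_L}r_v\lambda_v(f),\qquad G_{f,v}(z)=\lim_{n\to\infty}\frac{\log^+|f^n(z)|_v}{d^n}.\]
It is standard \cite[\S\S3.4, 3.5]{SilvermanADS} that the limit exists, and that
\begin{equation}\label{eq:standard}
G_{f,v}\ge0,\qquad G_{f,v}(f(z))=d\,G_{f,v}(z),\qquad \hat h_f(x)=\sum_{v\in M_L}r_vG_{f,v}(x)\quad(x\in L).
\end{equation}
Moreover, if $f=\mu^{-1}\circ\phi\circ\mu$ with $\mu$ affine, then $\hat h_f(\mu^{-1}(\alpha))=\hat h_\phi(\alpha)$.

As in \cite{Looper}, $f$ has \emph{good reduction} at a non-archimedean place $v$ if $|a_d|_v=1$ and $|a_i|_v\le1$ for all $i$, and \emph{bad reduction} there otherwise. At a place of good reduction the ultrametric inequality gives $\log^+|f(z)|_v=d\log^+|z|_v$, so that
\begin{equation}\label{eq:good}
\lambda_v(f)=0\qquad\text{and}\qquad G_{f,v}(z)=\log^+|z|_v.
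\end{equation}

Call $f$ \emph{normalized} if it is monic and $f(0)=0$. Up to scaling, this is the normal form used in \cite{IngramPCF,Looper}. Two routine lemmas reduce Theorem~\ref{thm:main} to a statement about normalized polynomials.

\begin{lem}\label{lem:normal}
Let $\phi\in K[z]$ have degree $d\ge2$. There are an extension $L/K$ of degree at most $d(d-1)$ and an affine map $\mu$ over $L$ such that $f=\mu^{-1}\circ\phi\circ\mu$ is normalized, and has good reduction at every place of $L$ above a place of good reduction of $\phi$.
\end{lem}

\begin{proof}
Let $a$ be the leading coefficient of $\phi$. Choose $\gamma,u\in\overline K$ with $\phi(\gamma)=\gamma$ and $au^{d-1}=1$, and put $L=K(\gamma,u)$ and $\mu(z)=uz+\gamma$. Then $[L:K]\le d(d-1)$, and $f(z)=u^{-1}(\phi(uz+\gamma)-\gamma)$ is normalized. Above a place of good reduction of $\phi$, the element $u$ is a unit, and $\gamma$ is integral because it is a root of the monic integral polynomial $a^{-1}(\phi(z)-z)$. So $f$ has integral coefficients there.
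\end{proof}

\begin{lem}\label{lem:moduli}
There are constants $A>0$ and $B$, depending only on $d$ and $h_{\Md}$, such that $h_{\Md}(\langle f\rangle)\le A\,h(f)+B$ for every normalized $f\in\overline\Q[z]$ of degree $d$.
\end{lem}

\begin{proof}
The map sending a rational map of degree $d$ to its class in $\Md$ is a morphism \cite[\S4.4]{SilvermanADS}. Composing with the chosen embedding $\Md\hookrightarrow\mP^m$, we see that
\[(a_1,\dots,a_{d-1})\longmapsto\langle z^d+a_{d-1}z^{d-1}+\dots+a_1z\rangle\]
is a morphism $\mathbb A^{d-1}\to\mP^m$ over $\overline\Q$. Like any morphism from affine space to projective space, it is given by polynomials $P_0,\dots,P_m$ with no common zero. If $A\ge1$ bounds their degrees, the claim follows by applying the triangle inequality to the $P_k$ at each place and summing.
\end{proof}

\section{Local height bounds}\label{sec:local}

In this section $f\in L[z]$ is normalized of degree $d\ge2$, and $v$ is any place of $L$, archimedean or not. We abbreviate $|\cdot|=|\cdot|_v$ and $G=G_{f,v}$. Over $\C_v$, write
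\[f(z)=(z-\zeta_1)\cdots(z-\zeta_d),\qquad R=R_v=\max\{1,|\zeta_1|,\dots,|\zeta_d|\}.\]
The first lemma is a form of the usual escape radius estimate (compare \cite[Lemma 2.1]{IngramPCF}).

\begin{lem}\label{lem:escape}
Every $z\in\C_v$ satisfies $|z|\le4Re^{G(z)}$.
\end{lem}

\begin{proof}
Write $|z|=4Rt$. Since $G\ge0$, we may assume $t>1$. Then $|z-\zeta_i|\ge|z|/2=2Rt$ for every $i$, so $|f(z)|\ge(2Rt)^d\ge4Rt^d$. By induction $|f^n(z)|\ge4Rt^{d^n}$ for all $n$, and therefore $G(z)\ge\log t$.
\end{proof}

\begin{lem}\label{lem:fiber}
If $R\ge16$, then each of the polynomials $f-\zeta_i$ has two roots at distance at least $R/2$ from each other.
\end{lem}

\begin{proof}
Write $f(z)-\zeta_i=(z-\beta_1)\cdots(z-\beta_d)$. For any root $\omega$ of $f$,
\[|\omega-\beta_1|\cdots|\omega-\beta_d|=|f(\omega)-\zeta_i|=|\zeta_i|\le R,\]
so some $\beta_k$ satisfies $|\omega-\beta_k|\le R^{1/d}\le R^{1/2}\le R/4$. Apply this once with $\omega=0$ and once with a root $\omega$ of absolute value $R$.
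\end{proof}

Together, the two lemmas bound the distance from an arbitrary point to the roots of the second iterate.

\begin{prop}\label{prop:near}
For every $z\in\C_v$ there is a root $\beta\in\C_v$ of $f^2=f\circ f$ such that
\[|z-\beta|\le12\,R^{-1/d}e^{2G(z)}.\]
\end{prop}

\begin{proof}
Let $\delta$ be the distance from $z$ to the nearest root of $f^2$. Lemma~\ref{lem:escape}, applied to the point $f^2(z)$, gives
\begin{equation}\label{eq:product}
\prod_{i=1}^d|f(z)-\zeta_i|=|f^2(z)|\le4Re^{d^2G(z)}.
\end{equation}
Each $|f(z)-\zeta_i|$ is the product of the distances from $z$ to the $d$ roots of $f-\zeta_i$, counted with multiplicity. These are roots of $f^2$, so each distance is at least $\delta$.

Suppose $R\ge16$. By Lemma~\ref{lem:fiber}, one of the $d$ distances is at least $R/4$, so $|f(z)-\zeta_i|\ge(R/4)\delta^{d-1}$ for every $i$. Inserting this in \eqref{eq:product} yields
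\[\delta^{d(d-1)}\le4^{d+1}R^{-(d-1)}e^{d^2G(z)}.\]
Since $\frac{d+1}{d(d-1)}\le\frac32$ and $\frac d{d-1}\le2$, we get $\delta\le8R^{-1/d}e^{2G(z)}$.

If $R<16$, then \eqref{eq:product} gives $\delta^{d^2}\le64e^{d^2G(z)}$, and so $\delta\le3e^{G(z)}$. This suffices, because $R^{-1/d}>1/4$.
\end{proof}

\section{The key inequality}

We now select two points of an orbit whose difference is controlled at all places at once. This step is adapted from \cite{IngramLower} and \cite[\S5]{Looper}. Since Proposition~\ref{prop:near} holds for every $z$, one application of the pigeonhole principle is enough.

\begin{prop}\label{prop:pair}
Let $f\in L[z]$ be normalized of degree $d\ge2$, and let $S\subset M_L$ be a finite set containing the archimedean places and the places of bad reduction of $f$. Let $N\ge d^{2\#S}$ be an integer, and let $x\in L$ have infinite forward orbit. Then there are integers $0\le i<j\le N$ such that, for every $v\in M_L$,
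\begin{equation}\label{eq:key}
\frac{\lambda_v(f)}{d(d-1)}+\log|f^i(x)-f^j(x)|_v\le2d^NG_{f,v}(x)+
\begin{cases}4&\text{if }v\in S,\\0&\text{if }v\notin S.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Put $x_k=f^k(x)$. By \eqref{eq:standard}, $G_{f,v}(x_k)\le d^NG_{f,v}(x)$ for $0\le k\le N$. For each such $k$ and each $v\in S$, let $\beta_{k,v}\in\C_v$ be a root of $f^2$ given by Proposition~\ref{prop:near} for $z=x_k$. The tuple $(\beta_{k,v})_{v\in S}$ can take at most $d^{2\#S}\le N$ values, so two indices $i<j$ have the same tuple.

Let $v\in S$. As $\beta_{i,v}=\beta_{j,v}$, the triangle inequality gives
\[\log|x_i-x_j|_v\le\log24-\frac1d\log R_v+2d^NG_{f,v}(x).\]
The polynomial $f(z)/z$ is monic of degree $d-1$, with roots of absolute value at most $R_v$. Its coefficients therefore have absolute value at most $(2R_v)^{d-1}$, whence
\[\frac{\lambda_v(f)}{d(d-1)}\le\frac1d\log R_v+\log2.\]
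Adding the last two inequalities gives \eqref{eq:key}, since $\log48<4$.

Let $v\notin S$. By \eqref{eq:good} and the ultrametric inequality, $\lambda_v(f)=0$ and
\[\log|x_i-x_j|_v\le\max\{G_{f,v}(x_i),G_{f,v}(x_j)\}\le2d^NG_{f,v}(x).\qedhere\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$, $\mu$ and $f$ as in Lemma~\ref{lem:normal}. The point $x=\mu^{-1}(\alpha)\in L$ has infinite forward orbit under $f$, and $\hat h_f(x)=\hat h_\phi(\alpha)$. Let $S$ consist of the archimedean places of $L$ and the places above those where $\phi$ has bad reduction. Then $f$ has good reduction outside $S$, and
\[\#S\le d(d-1)(s+[K:\Q]),\qquad\sum_{v\in S}r_v\le s+1.\]
The second bound holds because the places in $S$ lie above at most $s+1$ places of $\Q$. Apply Proposition~\ref{prop:pair} with
\[N=d^{\,2d(d-1)(s+[K:\Q])},\]
multiply \eqref{eq:key} by $r_v$, and sum over $v\in M_L$. Since $f^i(x)\ne f^j(x)$, the product formula removes the terms $\log|f^i(x)-f^j(x)|_v$, and \eqref{eq:standard} leaves
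\[\frac{h(f)}{d(d-1)}\le2d^N\hat h_\phi(\alpha)+4(s+1).\]
Finally $\langle f\rangle=\langle\phi\rangle$, so Lemma~\ref{lem:moduli} gives $h(f)\ge(h_{\Md}(\langle\phi\rangle)-B)/A$. The theorem follows with
\[\kappa_1=\frac1{2A(d-1)d^{N+1}},\qquad\kappa_2=-B\kappa_1-\frac{2(s+1)}{d^N},\]
which depend only on $d$, $s$, $[K:\Q]$ and $h_{\Md}$.
\end{proof}

\end{document}
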